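# Infinite hierarchies of phases in the six-state clock model of helimagnetic superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a clock model of superlattices with $L$ magnetic layers per block, Lovelady, Harper, Brodsky and Rabson conjectured that for $L=4$ all phases $\langle1^k2\rangle$, and no mixed phases, spring from a certain line segment. They expected only finitely many to survive at non-zero temperature, and found no infinite hierarchy for other $L$. We sum the linked-cluster expansion over clusters of every axial length and prove the conjectured sequence on a two-dimensional region containing the interior of their segment. The whole sequence is present at one fixed temperature, so the staircase is not harmless. Order by order, infinite hierarchies occur for every $L\ge4$, and for even $L$ they include a phase at each rational wall density. We also construct a multiphase region with the full dimension of the coupling space.

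## 1. Introduction

In holmium and related rare earths, each basal plane is ferromagnetic and the moment turns from one plane to the next. Hexagonal anisotropy restricts the turn angle, and the mismatch is taken up by spin slips, or walls. This order persists when magnetic blocks alternate with non-magnetic spacers [1]. At a multiphase point walls cost no energy, and their arrangement is left to thermal fluctuations [2].

Low-temperature expansions have resolved such points in the ANNNI model [3], in chiral clock models [4, 5] and in the bulk six-state clock model [6]. They test phases one at a time. Infinitely many phases may therefore appear as $T\to0$ although the sequence is cut off at each $T>0$ [5, 7]. A staircase with finitely many steps is called harmless [8].

Lovelady *et al.* [9] extended the model of [6] to blocks of $L$ layers. They found a two-dimensional multiphase region in which a line remains degenerate at first order, and explored that line by computer for $L\le17$. For $L=4$ a segment of it carried the phases $\langle1^k2\rangle$ up to $k=27$ and no others between $\langle\infty\rangle$ and $\langle1\rangle$. They conjectured that this holds for all $k$ and that the staircase is harmless. For other $L$ their hierarchy soon terminated. They left open the construction of a multiphase region of full dimension. We know of no later work on these questions.

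We construct such a region (Result 1), prove the first conjecture apart from one endpoint and refute the second (Result 2), and find infinite hierarchies for every $L\ge4$ (Result 3). As in [3–9], phases are compared through the free energies of wall states, with a strong in-plane coupling. To obtain a convergent series we allow in-plane droplets of at most $R$ spins, with $R$ arbitrary. The number of droplets in a cluster and its axial length are unrestricted. We do not construct Gibbs states of the model without this cutoff.

## 2. The model and its ground states

Spins $n_{i\alpha}\in\mathbb Z_6$ occupy stacked triangular layers $i$, with a spacer after every $L$ layers. Writing $c(n)=2\cos(\pi n/3)$, the Hamiltonian of [9] is

$$
\mathcal H=-\frac{J_0}2\sum_{i,\langle\alpha\beta\rangle}c(n_{i\alpha}-n_{i\beta})-\frac12\sum_{i,\alpha}\Big[J_1c(n_{i+1,\alpha}-n_{i\alpha})-J_2c(n_{i+2,\alpha}-n_{i\alpha})\Big].\tag{1}
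$$

Here $(J_1,J_2)=(1,x)$ for bonds inside a block and $(y,z)$ for bonds across a spacer. All couplings are positive.

In a *wall state* the layers are uniform, every step $n_{i+1}-n_i$ inside a block is $1$, and the step across spacer $j$ is $1+\sigma_j$ with $\sigma_j\in\{0,1\}$. Reversing all steps gives an equivalent state. A wall, $\sigma_j=1$, costs $y-z$ per column. Periodic states are named by the spacings of their walls. Thus $\langle\infty\rangle$, $\langle1\rangle$ and $\langle1^k2\rangle$ repeat the words $0$, $1$ and $01^{k+1}$.

We work in the regions

$$
\begin{aligned}
\Omega_4&=\{z>1,\ 2x+3z<5,\ 6x+z>3,\ 4x+3z>5\},\\
\Omega_L&=\{z>1,\ 2x+3z<5,\ x>\tfrac12\}\qquad(L\ge5).
\end{aligned}\tag{2}
$$

In both, $\frac14<x<1<z<\frac32$ and $x+z<2$. The line $3x+z=3$ divides $\Omega_L$ into $\Omega_L^-$, where $3x+z<3$, and $\Omega^+$. The latter is the triangle with vertices $(\frac23,1)$, $(1,1)$, $(\frac47,\frac97)$ for every $L$. The segment singled out in [9] is $x=\frac13$, $\frac{11}9\le z\le\frac{13}9$. Its interior lies in $\Omega_4^-$.

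**Result 1.** *Let $L\ge4$.*

*(a) For $y=z$ and $(x,z)\in\Omega_L$, the ground states are exactly the wall states.*

*(b) On the open set $8x+4|y-2|+8|z-1|<1$, the ground states are exactly the following. The step across spacer $j$ and its two neighbouring steps equal $\chi_j$, all other steps vanish, and the signs $\chi_j=\pm1$ are arbitrary.*

It suffices to minimize the energy of one column, which we measure in units of $\frac12$.

For (a), let $g$ be the step across a spacer and $d,d'$ its neighbours. The spacer bonds contribute $z[c(g+d)+c(g+d')-c(g)]$. Call the minimum over $g$ of this quantity $-z\,m(d,d')$, and put
$$V(d,d')=1+x+x\,c(d+d')-\tfrac12[c(d)+c(d')].$$
Up to interchange and a common sign, the values are:

| $d,d'$ | 0,0 | 0,1 | 0,2 | 0,3 | 1,1 | 1,−1 | 1,2 | 1,−2 | 1,3 | 2,2 | 2,−2 | 2,3 | 3,3 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $m$ | 2 | 2 | 2 | 2 | 3 | 0 | 4 | 2 | 3 | 5 | 4 | 5 | 6 |
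| $V$ | $3x-1$ | $2x-\frac12$ | $\frac12$ | $1-x$ | 0 | $3x$ | $1-x$ | $1+2x$ | $\frac32$ | 2 | $2+3x$ | $\frac52+2x$ | $3+3x$ |

Hence $m(d,d')\le\frac12[m(d,d)+m(d',d')]$, and this bound decouples the blocks. Relative to a wall state, a block with steps $d_1,\dots,d_{L-1}$ costs at least
$$\epsilon(d_1)+\sum_{i=1}^{L-2}V(d_i,d_{i+1})+\epsilon(d_{L-1}),$$
where $\epsilon(d)=\frac12(z-1),\ 0,\ 1-z,\ \frac32(1-z)$ for $|d|=0,1,2,3$.

By (2), $\epsilon(d)+V(d,d')>0$ unless $d=d'=\pm1$. This accounts for the two end pairs. Further pairs exist only for $L\ge5$, where $x>\frac12$ makes $V$ positive with the same exception. So each block is a perfect helix. Since $m(1,-1)<m(1,1)$, all blocks have the same sense, and for $d=d'=1$ the optimal $g$ is $1$ or $2$. This proves (a).

For (b), start at $(x,y,z)=(0,2,1)$. The energy is then a sum of independent integer-valued terms. Each of the $L-3$ inner steps of a block contributes $-c(d)$, and each spacer contributes
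$$-2c(g)+[c(g+d)-c(d)]+[c(g+d')-c(d')].$$
For $|g|=0,1,2,3$ the latter has minima $-4,-6,-4,-4$, and $-6$ requires $d=d'=g$. Correcting one non-minimal term gains at least $1$. It changes the perturbation away from $(0,2,1)$ by at most $8x+4|y-2|+8|z-1|$. Finally, the perturbation is independent of the $\chi_j$, because a vanishing step separates them. This proves (b).

## 3. Low-temperature expansion: first order

Put $\beta=1/T$ and
$$q=e^{-\beta J_0/2},\qquad r=e^{-\beta/2},\qquad X=r^x,\qquad Z=r^z .$$
We keep $(x,z)$ in a compact subset of the region under discussion and allow $|y-z|\le r$, so that $r^y\simeq Z$. The sign $\simeq$ means that a ratio tends to $1$ as $T\to0$, entry by entry for matrices.

A *droplet* is a connected set of at most $R$ rotated spins in one layer. Its Boltzmann weight $a$ contains a power of $q$, which we call its *cost*. A *flip*, meaning one spin rotated by $s=\pm1$, costs $6$. Every other droplet costs at least $10$. Droplets interact in pairs through Mayer factors $f$, which describe exclusion within a layer and the axial bonds between layers.

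We use Theorem 2.1 of [10] in the following form. Suppose that $\prod|1+f|\le e^{bn}$ for any $n$ droplets, and that $\sum_{\gamma'}|a(\gamma')f(\gamma,\gamma')|e^{1+2b}\le1$ for every droplet $\gamma$. Then the linked-cluster series converges absolutely, and the clusters containing $\gamma$ have total absolute weight at most $|a(\gamma)|e^{1+2b}$.

Here $b=O(\beta)$, so the hypotheses hold at $q=r^C$ for some constant $C$. The weight $W$ of a cluster depends on $J_0$ only through $q^{\rm cost}$. For smaller $q$, therefore, the clusters through a given site obey

$$
\sum_{{\rm cost}\ge m}|W|\le\eta^m,\qquad \eta=q\,r^{-C}.\tag{3}
$$

The constant $C$ is independent of $J_0$, $T$ and the wall state, and will be enlarged finitely many times. Since $q=r^{J_0}$, a large fixed $J_0$ ensures inequalities such as $\eta^4\ll q^3r^C$. Up to a constant, the free energy per column is

$$
\Phi(\sigma)=(y-z)\sum_j\sigma_j-T\sum_{\rm clusters}W.\tag{4}
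$$

Number the layers so that a spacer lies between $0$ and $1$. Omitting $q^6$, flips $s=(+,-)$ in layers $1$ and $2$ have weights $a_1^\sigma$ and $a_2^\sigma$, in agreement with Table 1 of [9]:

$$
\begin{aligned}
a_1^0&\simeq\Big(\frac{X^2Z}r,\frac{r^2Z}X\Big),& a_1^1&\simeq\Big(\frac{X^2Z^2}r,\frac{r^2}{XZ}\Big),\\
a_2^0&=\Big(\frac{rX^2}Z,\frac{rZ^2}X\Big),& a_2^1&=\Big(rX^2Z,\frac{rZ}X\Big).
\end{aligned}\tag{5}
$$

Layers $0$ and $-1$ follow by reflection, with $s\to-s$. Layers further from a spacer have weight $rX$. For $z>1$ a wall thus has first-order free energy

$$
\mu=y-z-2Tq^6\Big[\frac{r^2}{XZ}(1+o(1))-\frac{rX^2}Z(1+o(1))\Big].\tag{6}
$$

By (3), the remaining clusters change by $O(T\eta^{10})$ when one $\sigma_j$ changes. So $\langle\infty\rangle$ is the only minimum for $\mu\gg T\eta^{10}$, and $\langle1\rangle$ for $-\mu\gg T\eta^{10}$.

The degenerate set $\mu=0$ is a surface lying over all of $\Omega_L$, exponentially close to $y=z$. Only its intersection with that plane, $x\simeq\frac13$ for $z>1$, was studied in [9]. The rest of the surface carries the new hierarchies.

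Single flips also lift the degeneracy of Result 1(b) when $L=4$. Summing over the two middle layers, a block has greater weight for $\chi_j=\chi_{j+1}$ than for $\chi_j=-\chi_{j+1}$ by $2q^6r(r^{2z-1}-r^{2-z})(X^{-2}-X)$. The sense of rotation is therefore preserved for $z<1$ and alternates for $z>1$.

## 4. Expansion to all orders

Let a word $w$ occupy spacers $1,\dots,k$. Choose two continuations to its left, with $\sigma_0=0$ and $1$, and two to its right, with $\sigma_{k+1}=0$ and $1$. We call these the surroundings. Let $W_{ab}$ be the weight of a cluster when $\sigma_0=a$ and $\sigma_{k+1}=b$, and define

$$
S(w)=\sum_{\rm clusters}(W_{11}+W_{00}-W_{10}-W_{01}).\tag{7}
$$

Exchanging the right halves of the states containing $0w0$ and $1w1$ changes their total free energy by $TS(w)$. Thus $-TS$ is a wall interaction of the kind used in [7], repulsive when $S<0$.

### 4.1. Four layers per block at fixed temperature

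By a phase we mean any ergodic shift-invariant distribution of wall sequences, so aperiodic competitors are included.

**Result 2.** *Let $L=4$, and fix $R$ and a compact subset of $\Omega_4^-$. There are $J_*$ and $T_*>0$ such that the following holds for $J_0\ge J_*$, $0<T\le T_*$ and $|y-z|\le r$. Every phase minimizing (4) belongs to the list*
$$\langle\infty\rangle,\ \langle2\rangle,\ \langle12\rangle,\ \langle1^22\rangle,\ \langle1^32\rangle,\ \dots,\ \langle1\rangle,$$
*and only consecutive members can coexist. On any path of such couplings from $\langle\infty\rangle$ to $\langle1\rangle$, each $\langle1^k2\rangle$, $k\ge0$, is the sole minimum on an open interval.*

The thresholds do not depend on $k$. By (6), suitable paths are obtained by varying $y$ through $z$, or by varying $x$ through $\frac13$ in the plane $y=z$.

Appendix A.4 shows that, for all $k\ge0$ and all surroundings,

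$$
S(1^k)<0,\qquad S(1^k01^k)>0.\tag{8}
$$

These signs suffice because of an exchange argument, analogous to the crossing lemma of Aubry and Le Daeron [11].

**Lemma.** *If $S(w)<0$ for all surroundings, then $0w0$ and $1w1$ cannot both have positive frequency in minimizing phases, whether the same phase or different ones. If $S(w)>0$ for all surroundings, the same holds for $0w1$ and $1w0$.*

*Proof.* By compactness, $|S(w)|\ge s_0>0$. Suppose both words occur. Close a typical string of length $n$ from each phase into a ring. The total free energy is $2n\phi+o(n)$, where $\phi$ is the minimum per spacer.

Choose occurrences of the two words, in number proportional to $n$ and mutually more than $m$ apart. Pair them, and in each pair exchange what follows $w$. By (3), clusters longer than $m/2$ contribute less than $Ts_0/2$ per exchange if $m$ is large, so each exchange gains at least $Ts_0/2$. We obtain rings of total length $2n$ with free energy below $2n\phi$. This is impossible, since each ring is a periodic state. ∎

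To deduce Result 2, call $01^k0$ a run of length $k\ge0$. If a minimizing phase contains this run, the first inequality in (8) excludes $1^{k+2}$ from all minimizing phases. Either $\langle1\rangle$ is the only minimum, or all runs have one of two lengths, $k$ and $k+1$.

An ergodic phase containing both lengths contains both $01^k01^{k+1}$ and $1^{k+1}01^k0$. These are $0w1$ and $1w0$ for $w=1^k01^k$, which the second inequality excludes. Every minimum other than $\langle1\rangle$ therefore repeats a single word $01^k$, and coexisting values of $k$ differ by at most one.

Now fix $k\ge1$. The points of the path at which a phase with shorter runs is minimal form a closed set. So do those at which a phase with longer runs, or $\langle1\rangle$, is minimal, since that family of phases is compact. The two sets are disjoint and non-empty, so they cannot cover the path. On the remaining open set the phase $01^k$ is the sole minimum. This proves Result 2.

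The condition $4x+3z>5$ is sharp. Near that line, Appendix A.2 gives the leading term

$$
S(1^k)\propto2k\,\tau\,(1+o(1))-(k+2)(1+o(1)),\qquad\tau=r^{4x+3z-5}.\tag{9}
$$

Just below the line, $\langle12\rangle$ is already unstable. At the coexistence point $y=z=\frac{11}9$, equation (6) gives $X^3\simeq r$. Then $\tau\simeq1$ and the right side of (9) tends to $k-2$. This explains the threshold $\frac{11}9$ found by computer in [9], and shows that this endpoint must be removed from the conjecture. At the other endpoint, $z=\frac{13}9$, our estimates of $S$ still hold. Only the exclusion of non-wall ground states fails there.

### 4.2. Every block length

For general $L$ we use the order-by-order criterion of [3–6, 9]. Two coexisting parent phases are separated by their child, formed by concatenating their periods, if its free energy lies below the weighted mean of theirs. If it lies above, the boundary is a true one and no descendant appears.

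The child's period can be written $0w1$, and to leading order the free-energy difference is a positive multiple of $S(w)$. A child of stable neighbouring parents is thus stable when the leading term of $S(w)$ is negative. Here the required smallness of $T$ and $1/J_0$ may depend on $w$.

For odd $L$ the answer involves an integer. Let $e_1,e_2$ be the unit column vectors, $\mathbf1=e_1+e_2$, and
$$M_0=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad M_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad E_0=-e_2e_1^{\sf T},\quad E_1=e_1e_2^{\sf T}.$$
Put $M_w=M_{w_1}\cdots M_{w_k}$, and let $M_w^{(j)}$ be this product with its $j$th factor replaced by $E_{w_j}$. Define

$$
\nu(w)=\begin{cases}\mathbf1^{\sf T}M_w\mathbf1,&k\text{ even},\\[2pt]
\mathbf1^{\sf T}M_we_1+e_2^{\sf T}M_w\mathbf1+\sum_{j\text{ even}}\mathbf1^{\sf T}M_w^{(j)}\mathbf1,&k\text{ odd}.\end{cases}\tag{10}
$$

**Result 3.** *As $y$ passes through $z$, the expansion gives the following phases.*

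*(a) For even $L\ge4$ and $(x,z)\in\Omega^+$, every descendant of $\langle\infty\rangle$ and $\langle1\rangle$ is stable. There is one for each rational wall density.*

*(b) For even $L\ge4$ and $(x,z)\in\Omega_L^-$, the stable phases are exactly those listed in Result 2.*

*(c) For odd $L\ge5$ and $(x,z)\in\Omega^+$ with $2z<3x$, a child $0w1$ of stable neighbouring parents is stable if $\nu(w)>0$ and unstable if $\nu(w)<0$. In particular, all $\langle1^k2\rangle$ and all $\langle k\rangle$ are stable.*

The signs are derived in Appendices A.2 and A.3. For the last assertion, $\nu$ is positive for even $k$, while for odd $k$ one finds $\nu(1^k)=(k+3)/2$ and $\nu(0^k)=(3k+5)/2$. The odd hierarchy does have gaps: $\nu(101)=2$ and $\nu(10101)=-4$, so $\langle122\rangle$ is stable and $\langle1222\rangle$ is not.

## 5. Implications

The early termination reported in [9] for $L\ne4$ belongs to the line on which the calculation was made. Elsewhere on the coexistence surface every $L\ge4$ has an infinite hierarchy. All even block lengths share one region with a step at every rational density as $T\to0$, as in the four-state chiral clock model [5]. A rich phase diagram thus needs no special block length, although it does need $y$ close to $z$. The degeneracy of Result 1(b) needs no tuning at all, since it comes from a local reflection.

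For $L=4$, the summed expansion has infinitely many steps at one temperature, for any droplet size $R$. We have not determined whether the other hierarchies are cut off at fixed temperature, nor treated $z\le1$. Removing the bound on $R$ would require contour methods such as those of [12, 13], made uniform in the period.

## Appendix

### A.1. Chains of flips

The leading terms are computed with transfer matrices, following [4, 6, 9]. Rows refer to the lower flip $s$ and columns to the upper flip $s'$, in the order $(+,-)$. A bond of energy $\frac12Jc(\Delta)$ gives
$$f=r^{J[c(\Delta+s'-s)-c(\Delta+s')-c(\Delta-s)+c(\Delta)]}-1 .$$
Inside a block, steps of two layers and of one layer give respectively
$$F\simeq\frac1X\begin{pmatrix}1&1\\-X&1\end{pmatrix},\qquad H=\frac hr,\quad h\simeq\begin{pmatrix}1&-r\\1&1\end{pmatrix}.$$
Across a spacer without a wall, $F_0$ and $H_0$ follow by replacing $X$ and $r$ with $Z$. Across a wall,
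$$F_1\simeq\frac1{Z^2}\begin{pmatrix}1&-Z^2\\-Z^2&1\end{pmatrix},\qquad H_1\simeq\begin{pmatrix}-1&-1\\Z^{-2}&-1\end{pmatrix}.$$

Axial reflection, written $\dagger$, takes a row $(\psi_+,\psi_-)$ to the column $(\psi_-,\psi_+)^{\sf T}$ and reflects a matrix in its antidiagonal. A chain can cross a spacer in three ways:

- from layer $0$ to $2$, with matrix $B_\sigma=\mathrm{diag}(a_0^\sigma)F_\sigma\,\mathrm{diag}(a_2^\sigma)$;
- from $-1$ to $1$, with $B_\sigma^\dagger$;
- from $0$ to $1$, with $A_\sigma=\mathrm{diag}(a_0^\sigma)H_\sigma\,\mathrm{diag}(a_1^\sigma)$.

At the end spacers, the differences in (7) produce $u=a_2^1-a_2^0$ or $v=a_1^1-a_1^0$. Put
$$p=\frac{rX^2}Z,\quad\lambda_1=\frac{r^3X}{Z^2},\quad K=\frac{Z^2}{X^3},\quad Y=\frac{X^3Z}{r^3},\quad\theta=KY=\frac{Z^3}{r^3}.$$
Then (5) gives

$$
\begin{gathered}
u\simeq p\,(-1,\,K),\qquad v\simeq\frac{\lambda_1}p(-ZY,\,1),\\
B_0\simeq\lambda_1Z\begin{pmatrix}1&ZK\\-Y&\theta\end{pmatrix},\qquad B_1\simeq\lambda_1\begin{pmatrix}1&-K\\-Z^4Y&\theta\end{pmatrix},\\
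A_0\simeq\frac{\lambda_1^2Z}{p^2}\begin{pmatrix}ZY&-Z^3\\Y^2&ZY\end{pmatrix},\qquad A_1\simeq\frac{\lambda_1^2}{p^2}\begin{pmatrix}-Z^2Y&-1\\Z^2Y^2&-Z^2Y\end{pmatrix}.
\end{gathered}\tag{A1}
$$

A succession of $n$ double steps in a block gives $F(rXF)^{n-1}=r^{n-1}X^{-1}G_n$, where
$$G_n=G_1^n\simeq\begin{pmatrix}1&n\\-nX&1\end{pmatrix}.$$
Replacing a double step by a single step replaces one factor $G_1$ by $(X/r)h$. We omit the positive prefactors, which are common to all leading terms.

Let $N=(k+1)L$. A cluster contributes to $S(w)$ only if it reaches both a layer $\le2$ and a layer $\ge N-1$. The cheapest such clusters are chains of $\lfloor N/2\rfloor$ flips in one column.

- For odd $N$ the only chain is $(2,4,\dots,N-1)$.
- For even $N$ the chains are $(2,4,\dots,N)$, $(1,3,\dots,N-1)$, and those from $2$ to $N-1$ with exactly one single step.

Only consecutive flips in these chains interact, so their weights are matrix products. We denote their sum by $S_1(w)$. Every other cluster costs at least $4$ more, so by (3) $S_1$ is the leading term.

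### A.2. Even $L$

Put $n=L/2-1$ and $G=G_n$. Define $\psi_0=u$ and $\psi_j=\psi_{j-1}GB_{w_j}$, and let $\psi_j'$ be the same vectors for the reversed word. Then

$$
S_1=(\psi_k+\psi_k')Gv^\dagger+\sum_{j=1}^k\psi_{j-1}GA_{w_j}(\psi'_{k-j}G)^\dagger+\frac Xr\sum_{j=0}^k\psi_jD\,\psi_{k-j}'^{\,\dagger},\tag{A2}
$$

where $D=\sum_{a+b=n-1}G_ahG_b$ is bounded. For $L=4$, $D=h$.

Let $\kappa=\max(1,K)$. Throughout $\Omega_L$, the quantities $\theta$, $\kappa X$ and $\kappa ZY$ tend to zero. In $\Omega^+$ also $\kappa Y\to0$. In $\Omega_L^-$ instead $Y\to\infty$ and $K\to0$.

If $\psi=\psi_+(1,\rho)$ with $\rho=O(\kappa)$, then $\psi G=\psi_+(1+o(1),O(\kappa))$. In $\Omega_L^-$ we use the sharper form $\psi G\simeq\psi_+(1,n)$, valid for $\rho\to0$. By (A1) and induction from $u$,

$$
\psi GB_\sigma=\lambda_\sigma\psi_+\big(1+o(1),\,O(K+\theta\kappa)\big),\qquad
\lambda_0=\begin{cases}\lambda_1Z&\text{in }\Omega^+,\\-n\lambda_1ZY&\text{in }\Omega_L^-.\end{cases}\tag{A3}
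$$

Write $U=\lambda_1\prod_j\lambda_{w_j}$. The terms of (A2) are then as follows.

- Each of the two end terms is $\simeq-U$, and so is each $A_1$ term.
- In $\Omega^+$, an $A_0$ term is $U\cdot O(Z^3+\kappa ZY+\kappa^2Y^2)=o(U)$.
- In $\Omega_L^-$, an $A_0$ term is positive if $w$ has only one zero, because its entry $Y^2$ dominates.
- For $x>\frac12$, a $D$ term is $U\cdot O(\kappa^2X^4/r^2)=o(U)$.
- For $L=4$ in $\Omega_4^-$, a $D$ term is $U(X^4/r^2)(\rho+\rho'+\rho\rho'-r)$, up to factors $1+o(1)$ in each summand. This is $o(U)$, because $X^4/r$, $X^4K/r^2$ and $X^4\theta/r^2=\tau$ all tend to zero.

In $\Omega^+$ we have $U>0$. If $w$ has $m$ ones, then $S_1(w)\simeq-(m+2)U<0$, which proves Result 3(a).

In $\Omega_L^-$ we have $S_1(1^k)\simeq-(k+2)U<0$. For $w=1^k01^k$ we have $U<0$, so the end terms, the $A_1$ terms and the $A_0$ term are all positive. Hence $S_1\ge(2k+2)|U|(1-o(1))$. This proves Result 3(b).

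For $L=4$ and $w=1^k$, one has $\rho=\theta(1+o(1))-K(1+o(1))$ for $j\ge1$, and $\rho\simeq-K$ for $j=0$. Retaining the $\theta$ terms gives (9).

For $L=4$, the estimates in $\Omega_4^-$ are uniform in $k$. Indeed, $GB_1$ has a leading eigenvalue $\simeq\lambda_1$, and its other eigenvalue is smaller by a factor $O(\theta)$. Its leading left and right eigenvectors are $(1,o(1))$ and $(1,O(X))^{\sf T}$. If the exact eigenvalue replaces $\lambda_1$ in $U$, the errors in (A3) therefore do not accumulate.

### A.3. Odd $L$

In the region of Result 3(c), $K\to\infty$, while $XK$, $\theta$ and $XK/\theta=r^{3-2x-z}$ tend to zero. Change basis with $\Gamma=\mathrm{diag}(1,-1/K)$, so that a matrix $M$ becomes $\Gamma^{-1}M\Gamma$, and put $\Theta=\mathrm{diag}(1,\theta)$. In this basis (A1) gives

$$
\begin{gathered}
u\simeq-p\,\mathbf1^{\sf T},\qquad u^\dagger\simeq pK\mathbf1,\qquad \Theta^\dagger\Theta=\theta,\\
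B_\sigma=\lambda_\sigma\Theta\,(M_\sigma+o(1)),\qquad B_\sigma^\dagger=\lambda_\sigma(M_\sigma+o(1))\,\Theta^\dagger,\\
v\Theta=-\frac{\lambda_1\theta}{pK}(e_2^{\sf T}+o(1)),\qquad\Theta^\dagger v^\dagger=\frac{\lambda_1\theta}p(e_1+o(1)),\\
\Theta^\dagger A_\sigma\Theta=\frac{\lambda_1\lambda_\sigma\theta^2}{p^2K}(E_\sigma+o(1)).
\end{gathered}
$$

The off-diagonal entries of $G_n$ become $O(1/K)$ and $O(XK)$. Hence $G_n$, $\Theta^\dagger G_n\Theta^{\dagger-1}$ and $\Theta^{-1}G_n\Theta$ all tend to the identity.

A chain of double steps starting at layer $2$ crosses the spacers alternately by $B^\dagger$ and $B$. Each pair $B^\dagger G_nB$ supplies a factor $\theta$. For even $k$ this is the only leading chain, and
$$S_1\simeq-p^2K\,\theta^{k/2}\Big(\prod_j\lambda_{w_j}\Big)\mathbf1^{\sf T}M_w\mathbf1 .$$

For odd $k$, the chains ending in $v^\dagger$ and beginning with $v$ give the first two terms of (10). A crossing $A$ can occur only at even $j$, and these crossings give the sum in (10). All carry the common factor $-U\theta^{(k+1)/2}$.

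It remains to bound chains with a single step inside a block. They contain $(k-1)/2$ pairs $B^\dagger G_nB$, and the step contributes $(X/r)h$ with $h=O(K)$. If the step joins layers $1$ and $2$, or their mirror images, $h$ is replaced by $h\,\mathrm{diag}(a_2^\sigma)/(rX)$ or its reflection. In either case the matrix is $O(Z/X^2)$. Relative to the common factor, such a chain has size
$$O\Big(\frac{p^2K}{\lambda_1\theta}\cdot\frac Xr\cdot\frac Z{X^2}\Big)=O(r/X)\to0 .$$
So $S_1$ is a positive multiple of $-\nu(w)+o(1)$, which proves Result 3(c).

### A.4. Summation at fixed temperature

We now prove (8) for $L=4$, uniformly in $k$. Chains on the even and odd layers have exactly the same leading eigenvalue. The sign of $S$ at large $k$ therefore depends on how they mix. We control this with a renewal decomposition, as in Ornstein–Zernike theory [14].

**Cuts and links.** A *cut* of a cluster is a layer whose only droplet is one flip, with both adjacent layers empty. Droplets below a cut do not interact with those above it, so the cluster weight factorizes there.

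A *link* is the part above one cut, up to and including the next. If its length is $\ell$, define its *excess* as its cost minus $3\ell$. The excess is a sum over steps between occupied layers, each contributing the cost of its upper layer minus three times its length.

Every contribution is non-negative. A single step contributes at least $3$, and an upper layer that is not a lone flip contributes at least $4$. Each occupied layer inside a link fails to be a cut, so one of its two steps contributes at least $3$. There are thus three kinds of link:

- the plain link $(i,i+2)$, of excess $0$;
- the link $(i,i+2,i+3,i+5)$, of excess $3$;
- all others, whose excess is at least $4$ and at least a fixed multiple of $\ell$.

Let $\Lambda>0$ be the leading eigenvalue of $FB_1$. Divide every link by $q^{3\ell}\Lambda^{\ell/4}$. Products of plain links are then bounded by $r^{-C}$ for both words in (8), whatever their length.

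For $3\le i\le N-2$, consider the clusters whose highest layer is a cut at $i$. Sum the difference of their weights between the two left surroundings, divide by $q^{3i}\Lambda^{i/4}$, and call the result $\Psi_i$. It is a row vector indexed by the top flip. Splitting at the preceding cut in a layer $\ge3$ gives the exact recursion

$$
\Psi_i=\Psi_{i-2}P_i+q^3\Psi_{i-5}Q_i+\sum_\ell\Psi_{i-\ell}\mathcal R_{i\ell}+b_i .\tag{A4}
$$

Here $P_i$ and $q^3Q_i$ are the first two kinds of link. By (3) and the lower bounds on the excess, $\|\mathcal R_{i\ell}\|\le\eta^42^{-\ell}$ after enlarging $C$. The source $b_i$ collects clusters with no preceding cut. The same counting shows that it consists of the chain $(2,4)$ and terms $O(\eta^32^{-i})$. All these bounds are uniform in the surroundings, and they apply to the right end by reflection.

**Short words.** Let $j_0=\lceil1/q\rceil$, and suppose the word has length $m\le3j_0$. Iterate (A4) and attach the right end. Since $N$ is even, no term has total excess $0$.

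The terms of total excess $3$ are the chains of A.2. In the present normalization, their sum has modulus at least $(m+2)q^3r^C$ and the sign asserted in (8). The remainder is $O\big((m+1)\eta^4+m^2\eta^6\big)$, which is smaller. So (8) holds for these words.

**Mixing along a string of walls.** Let $\varphi=(1,o(1))$ be the leading left eigenvector of $GB_1$. By (A1), the leading right eigenvector of $B_1G$ is $\zeta=(1,O(\theta X))^{\sf T}$. Let $\xi_j$ be the coefficient of $\varphi$ in $\Psi_{4j+2}$, and $\omega_j$ the coefficient of $\zeta^\dagger$ in $\Psi_{4j+1}$, in the respective eigenbases.

In each period, two links of excess $3$ lead from even to odd layers. Their projection on the leading eigenvectors is a positive multiple of
$$\varphi GA_1(\varphi G)^\dagger+(X/r)\,\varphi h\varphi^\dagger\simeq-\lambda_1^2/p^2<0,$$
by the estimates of A.2.

Two links lead from odd to even layers, namely $(-1,1,2,4)$ and its mirror image $(1,3,4,6)$. We have $\zeta^\dagger h\simeq(1,1)$ and $G\zeta\simeq(1,-X)^{\sf T}$. Each link therefore gives a positive multiple of
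$$\zeta^\dagger h\,\mathrm{diag}(a_2^1)\,G\zeta=rX^2Z(1+o(1))-rZ(1+o(1))<0 .$$

The two mixing amplitudes thus have the same sign. Write them as $-q^3\delta$ and $-q^3\delta'$, with $\delta,\delta'\in[r^C,r^{-C}]$, and put $t_j=-\omega_j/\xi_j$ and $t_*=\sqrt{\delta/\delta'}$.

Iterating (A4) up to $j_0$, as for short words, gives $\xi_{j_0}<0$, $|\xi_{j_0}|\ge r^C$ and $t_{j_0}\simeq j_0q^3\delta$. At that point the components along the other eigenvectors are $O(\eta^3)$. We claim that for all later $j$ in the string,

$$
\xi_j<0,\qquad t_{j_0}\le t_j\le2t_*,\qquad\xi_{j+1}/\xi_j=1+O(\eta^3).\tag{A5}
$$

We also claim that the other components remain $O(\eta^3\xi_j)$.

Assume these statements so far. The vector $\ell$ layers earlier is then at most $r^{-C}|\xi_j|(1+O(\eta^3))^\ell$. Consequently the memory and source terms in (A4) are $O(\eta^4\xi_j)$. The other components shrink by $O(\theta)$ per period and are fed only by terms $O(\eta^3\xi_j)$, so their bound persists. Projecting (A4) gives
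$$\xi_{j+1}=\xi_j-q^3\delta'\omega_j+O(\eta^4\xi_j),\qquad\omega_{j+1}=\omega_j-q^3\delta\,\xi_j+O(\eta^4\xi_j),$$
and hence
$$t_{j+1}=t_j+q^3(\delta-\delta't_j^2)+O(\eta^4).$$
Since $\eta^4\ll q^3\delta$, the ratio $t_j$ increases while $t_j\le t_*/2$ and decreases while $t_j\ge3t_*/2$. Each change is $O(\eta^3)\ll t_*$. This closes the induction.

**Long words.** If the word is longer than $3j_0$, choose a central spacer with at least $j_0$ walls on each side. It has $\sigma=1$ for $1^k$, and we choose the one with $\sigma=0$ for $1^k01^k$. Split each cluster at the nearest cuts outside the four layers around this spacer.

Two middle pieces have zero excess, the even and the odd plain chain. All others, together with clusters lacking a cut on one side, contribute $O(\eta^3\xi\xi')$, where primes refer to the right half. Up to a positive factor,
$$S=(\xi\omega'+\omega\xi')\,\varphi GB_\sigma G\zeta+O(\eta^3\xi\xi')=-\xi\xi'\big[(t+t')\lambda_\sigma(1+o(1))+O(\eta^3)\big].$$

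By (A5), $\xi\xi'>0$ and $t,t'\ge q^2r^C$, so the last error is negligible. In $\Omega_4^-$ we have $\lambda_1>0>\lambda_0$. Therefore $S(1^k)<0$ and $S(1^k01^k)>0$, which completes the proof of (8).
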